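\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cm}{\mathfrak{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\co}[1]{\langle #1\rangle}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\df}{df}

\begin{document}

\title[Twists of the Carlitz module with almost linear analytic rank]
{Twists of the Carlitz module and of its tensor powers\\
with analytic rank of almost linear growth}
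\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The twist of the Carlitz module over $\FF_q$ by a polynomial of degree $m$ has analytic
rank $O(m)$. Niedbala Giraudin recently proved that these ranks are unbounded for $q\ge3$.
His best twists have rank of order $m^{\log_q(q-1)}$, and he asked whether they are
optimal. We show that for every $q\ge5$ the largest rank in degree at most $m$ is
$m^{1-o(1)}$; more precisely, it is at least $m\exp(-(\log m)^{0.98})$ for all large $m$.
For $q=4$ we raise the exponent from $0.792\ldots$ to $0.926$. His question thus has a
negative answer for every $q\ge4$. The exponent $1$ is also attained for the $e$-th tensor
power whenever $q\ge2e+6$, and the ranks of the twists of the $e$-th tensor power grow at
least like a power of $m$ whenever the base-$q$ digits of $e$ have sum at most $q-3$.
\end{abstract}

\maketitle

\section{Introduction}

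Fix a prime power $q=p^{s}$ and let $\Cm$ be the Carlitz module over $\FF_q(\theta)$. Each
nonzero $P\in\FF_q[\theta]$ defines a twist $\Cm_P$, with $L$-function
$L(\Cm_P,t,T)\in\FF_q[t][T]$ and \emph{analytic rank}
$r(\Cm_P)=\ord_{T=1}L(\Cm_P,t,T)$. We study the growth of
\[
   R_q(m)\ :=\ \max\{\,r(\Cm_P)\ :\ P\ne0,\ \deg P\le m\,\}.
\]
The maximum is the same if $P$ is required to be free from $(q-1)$-st powers. Grishkov and
Logachev \cite{GL16} express the $L$-function as a determinant, whose size gives
\begin{equation}\label{eq:upper}
   R_q(m)\ \le\ \Bigl\lceil\frac{m+1}{q-1}\Bigr\rceil .
\end{equation}
They asked whether $R_q(m)$ is bounded \cite[Problem 1.4]{GL25}, and Niedbala Giraudin
\cite{N} showed that for $q\ge3$ it is not. When $n$ is a power of $p$, his main theorem
gives the rank $(q-q/p)^{n}/(p-1)$ for $P=(\theta^{q^{n}}-\theta)^{q-2}$, and a variant
\cite[Section 9]{N} gives the rank $(q-1)^{n}$ in the same degree. Thus
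$R_q(m)\gg m^{\log_q(q-1)}$ along a sparse sequence of degrees. We know of no better lower
bound in the literature, and he asks whether this one is exact:

\begin{quote}
\textbf{Question} (\cite[Section 13, (1)]{N}). \emph{Does
$R_q\bigl((q-2)q^{n}\bigr)=(q-1)^{n}$ hold when $n$ is a power of $p$?}
\end{quote}

We prove that for $q\ge5$ it is the upper bound \eqref{eq:upper} that has the right
exponent.

\begin{theorem}\label{thm:main}
Let $q\ge4$. For all sufficiently large $m$:
\begin{enumerate}
\item[(i)] if $q\ge5$, then $R_q(m)\ge m\exp\bigl(-(\log m)^{0.98}\bigr)$;
\item[(ii)] if $q=4$, then $R_q(m)\ge m^{0.926}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:exponent}
For every $q\ge5$ one has $\displaystyle\lim_{m\to\infty}\frac{\log R_q(m)}{\log m}=1$.
\end{corollary}

\begin{corollary}\label{cor:question}
For every $q\ge4$ the ratio $R_q((q-2)q^{n})/(q-1)^{n}$ tends to infinity exponentially
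with $n$. In particular the Question has a negative answer.
\end{corollary}

For example, the growth exponent given by \cite{N} is $0.861\ldots$ at $q=5$, and the true
one is $1$. We do not determine the exponent at $q=4$, and our method gives nothing at
$q=3$. Unlike those of \cite{N}, our polynomials are not explicit: their coefficients are
found by averaging.

Three ideas come from \cite{N}, where the construction is in turn modelled on Ulmer's
\cite{U}: to twist by $P=\theta^{q-2}Q(\theta^{q^{n}-1})$, to read the determinant as a
directed graph on words of $n$ digits, and to use digit sums to keep $t$ out of the
circuits. In \cite{N} the polynomial $Q$ has degree $q-2$, and $t$ is kept out of
\emph{all} circuits by excluding the digit $q-1$ from every position. This is what limits
the rank to $(q-1)^{n}$. We let the $L$-function depend on $t$ and control only some of its
factors. Our $Q$ has large degree, but its exponents have small digit sums. It then has a
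\emph{wall}: a short block of digits that no closed walk can alter and no carry can cross.
One wall in a word keeps $t$ out of every closed walk through that word, whatever its other
digits are.

Such a word $x$ contributes to the $L$-function when the coefficient of $u^{x}$ in
$Q(u)^{1+q+\dots+q^{n-1}}$ is nonzero. Most of the work goes into making $q^{n-o(n)}$ of
these coefficients nonzero, in spite of cancellation in the fixed field $\FF_q$. (For the
enumeration of such coefficients when $Q$ is given, see \cite{AS}.) We do this by adding
monomials to $Q$ on larger and larger scales, using the Schwartz--Zippel lemma with
multiplicities of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}.

Section \ref{sec:matrix} recalls the determinant. Sections \ref{sec:words} and
\ref{sec:poly} construct $Q$, Section \ref{sec:graph} studies the graph, and Sections
\ref{sec:proof} and \ref{sec:cor} prove the statements above. Section \ref{sec:tensor}
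treats the tensor powers $\Cm^{\otimes e}$. Theorem \ref{thm:tensor} gives the exponent $1$
whenever $q\ge2e+6$, improves the exponent of \cite{N} for all $e\le q-3$, and answers in
part the second question of \cite{N}.

\section{The matrix of Grishkov and Logachev}\label{sec:matrix}

For nonzero $F\in\FF_q[t][\theta]$ put
\[
   L(F,T)=\prod_{\pp}\bigl(1-N_\pp(F)\,T^{\deg\pp}\bigr)^{-1},
   \qquad N_\pp(F)=\prod_{\pp(\vartheta)=0}F(t,\vartheta)\in\FF_q[t],
\]
where $\pp$ runs over the monic irreducibles of $\FF_q[\theta]$. By definition
$L(\Cm^{\otimes e}_P,t,T)=L(P(t-\theta)^{e},T)$. Multiplying $P$ by a $(q-1)$-st power
only deletes finitely many factors $(1-\kappa\,\pp(t)^{e}T^{\deg\pp})^{-1}$ with
$\kappa\in\FF_q^{\times}$, so it does not change the rank.

\begin{theorem}[Trace formula]\label{thm:trace}
Let $k\ge(\deg_\theta F)/(q-1)$, and let $\M$ be the $k\times k$ matrix whose entry $(i,j)$,
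$1\le i,j\le k$, is the coefficient of $\theta^{iq-j}$ in $F$. Then
$L(F,T)=\det(I_k-\M T)$.
\end{theorem}

This is the rank one case of Anderson's trace formula \cite{A}. For $F=P(t-\theta)^{e}$ it
is \cite[Theorem 3.3]{GL16}, and the derivation given there from \cite[(3.4)]{GL16} applies
to any $F$. Theorem \ref{thm:main} needs only $F=P(t-\theta)$.

To cover the tensor powers at the same time, we fix
\begin{equation}\label{eq:G}
   G=\sum_{\delta=0}^{\ell}G_\delta\,\theta^{\ell-\delta},\qquad
   \ell\ge1,\quad G_\delta\in\FF_q[t],\quad G_0\in\FF_q^{\times},
\end{equation}
and consider $F=PG$. We also fix an integer $c\ge1$ and $\eta\in\{1,2\}$, the value
$\eta=2$ being allowed only for even $q$, such that
\begin{equation}\label{eq:room}
   \eta(c+1)+\ell\ \le\ q-1 .
\end{equation}
The basic case is $q$ odd, $G=t-\theta$, $\eta=1$, $c=(q-1)/2$. Implied constants depend
only on $q$.

\section{Words and their defects}\label{sec:words}

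The \emph{place values} are the integers $q^{j}$ and $\eta q^{j}$, $j\ge0$; both are said
to have \emph{position} $j$. Each place value divides the next larger one. Hence an integer
$x\ge0$ with base-$q$ digits $x_j$ has a unique shortest expression as a sum of place
values, and the number of its terms is the \emph{size}
\[
   |x|\ =\ \sum_j\lceil x_j/\eta\rceil .
\]
For $\eta=1$ this is the digit sum. A \emph{word} of length $b$ is a string of digits
$(x_0,\dots,x_{b-1})$, which we also regard as the integer $\sum x_jq^{j}$. The
concatenation $xy$ has $x$ in the low positions, and $(a)^{h}$ is the digit $a$ repeated
$h$ times. Intervals are intervals of integers.

Take a variable $w_a$ for each place value $a$, with the same position as $a$, and write
$v_j=w_{\eta q^{j}}$. The shortest expression of $x$ gives a monomial $w^{x}$ of degree
$|x|$. Every divisor of $w^{x}$ is $w^{z}$ for a word $z$ of the same length, and we then
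write $z\mid x$. If $w^{x}=\mu w^{z}$ we write $z=x/\mu$. Let $\pos\mu$ be the sum of the
positions of the variables of a monomial $\mu$, counted with multiplicity, and let $\sigma$
be the shift $w_a\mapsto w_{qa}$.

A \emph{rule} is a polynomial $H$ over $\FF_q$ in the $w_a$, homogeneous of degree $c$,
whose only term with $\pos=0$ is $v_0^{c}$, with coefficient $1$. Put $H_i=\sigma^{i}H$.
For a word $z$ of length $b$ and $I\subseteq[0,b)$ let
\[
   \co{z,I}=\co{z,I}_H\ :=\ \text{the coefficient of $w^{z}$ in }
   \prod_{i\in[0,b)\setminus I}H_i .
\]
This vanishes unless $|z|=c(b-\#I)$. It is unchanged if we add to $H$ monomials involving
a position $\ge b$. We call $z$ \emph{complete} if $\co{z,\emptyset}\ne0$; for instance
$(\eta c)^{b}$ is complete. The \emph{defect} of a word $y$ is
\[
   \df_H(y)\ :=\ \min\{\,\#I\ :\ \co{z,I}_H\ne0\text{ for some }z\mid y\,\}.
\]
It is at most the length of $y$. We first make the defect of a typical word small, and pass
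to complete words in Section \ref{sec:poly}.

\begin{lemma}\label{lem:basic}
Let $z$ have length $b$.
\begin{enumerate}
\item[(i)] If $|z|=c(b-\#I)$, then $\co{zz',I\cup(b+I')}=\co{z,I}\co{z',I'}$. In particular
a concatenation of complete words is complete.
\item[(ii)] If $\co{z,I}\ne0$ and $I\subseteq I'\subseteq[0,b)$, then $\co{z',I'}\ne0$ for
some $z'\mid z$.
\item[(iii)] Changing one digit of a word changes its defect by at most $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The factors $H_i$ with $i\ge b$ involve no position below $b$. So $w^{z}$ must come
from the factors with $i<b$, and it uses up their whole degree.

(ii) Expand the factors indexed by $I'\setminus I$ into monomials; some term contributes a
nonzero amount.

(iii) Let $y,y'$ differ only in position $j$, and let $\co{z,I}\ne0$ with $z\mid y$. Write
each $H_i$ as the sum of its part not involving position $j$ and of its remaining
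monomials, and expand the product. A term with a nonzero coefficient of $w^{z}$ uses at
most $|y_j|<q$ of these remaining monomials. Adjoining their indices to $I$ and dividing
$z$ by them, we get $\co{z',I'}\ne0$ with $z'\mid y$, $z'_j=0$ and $\#I'<\#I+q$. Then
$z'\mid y'$.
\end{proof}

We next show that factors omitted in one word can supply missing variables in a later word,
through new monomials added to the rule. Order the finite sets of integers of a given
cardinality as follows: $S$ precedes $S'$ if it has a smaller sum, or if the sums agree and
the least element of the symmetric difference lies in $S$. Order the monomials of a given
degree as follows: $\mu$ precedes $\mu'$ if $\pos\mu>\pos\mu'$, or if these agree and $\mu$
has the larger exponent of $w_a$ for the largest $a$ at which the exponents differ. These
total orders are unaffected by adjoining the same new elements to both sets, or by
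multiplying both monomials by the same monomial.

A \emph{junction} $(z,I;z',I';\rho)$ consists of words $z,z'$ of lengths $B,B'$, sets
$I\subseteq[0,B)$ and $I'\subseteq[0,B')$, and an integer $\rho\ge0$, such that neither of
the functions
\begin{align*}
   \Phi(S)&=\co{z,I\cup S} &&(S\subseteq[0,B)\setminus I,\ \ \#S=\rho),\\
   \Psi(\mu)&=\co{z'/\mu,I'} &&(\mu\mid w^{z'},\ \ \deg\mu=c\rho)
\end{align*}
is identically zero. Let $S^{*}=\{i_1<\dots<i_\rho\}$ and $\mu^{*}$ be the first elements
of their supports. List the variables $w_a$ of $\mu^{*}$, with multiplicity, by decreasing
$a$, and cut the list into groups of $c$. This gives $\mu^{*}=\mu_1\cdots\mu_\rho$. The
\emph{links} of the junction are the monomials
\[
   \alpha_j\ =\ \sigma^{B-i_j}\mu_j\qquad(1\le j\le\rho).
\]
They are distinct, since the largest position in $\alpha_j$ strictly decreases with $j$.

\begin{lemma}\label{lem:junction}
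Let $\cF$ be a finite set of monomials of degree $c$ that contains the links and involves
only positions $\ge\max(B,B')$. Put $\Lambda=\sum_{\alpha\in\cF}\lambda_\alpha\alpha$, with
indeterminates $\lambda_\alpha$. Then
\[
   \Theta(\lambda)\ :=\ \co{zz',\,I\cup(B+I')}_{H+\Lambda}
\]
has total degree $\rho$, and its coefficient of
$\lambda_{\alpha_1}\cdots\lambda_{\alpha_\rho}$ is $\Phi(S^{*})\Psi(\mu^{*})\ne0$.
\end{lemma}

\begin{proof}
Expand $\prod(H_i+\sigma^{i}\Lambda)$. For $i\ge B$ the positions in $\sigma^{i}\Lambda$
lie beyond the word $zz'$, so $\Lambda$ can be chosen only for $i<B$, and it then
contributes only positions $\ge B$. The other factors with $i<B$ must supply $w^{z}$, of
degree $c(B-\#I-\rho)$. Hence $\Lambda$ is chosen at most $\rho$ times, and if it is chosen
exactly $\rho$ times those factors supply $w^{z}$ and nothing more. So
$\deg\Theta\le\rho$, and the coefficient in question is
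\[
   \sum\Phi(S)\Psi(\mu),\qquad S=\{k_1,\dots,k_\rho\},\quad
   \mu=\prod_j\sigma^{k_j-i_j}\mu_j ,
\]
summed over the tuples of distinct $k_j\in[0,B)\setminus I$ for which $\mu\mid w^{z'}$.

Consider a nonzero term. We have $\sum k_j\ge\sum i_j$ and $\pos\mu\le\pos\mu^{*}$, while
$\pos\mu-\pos\mu^{*}=c\sum(k_j-i_j)$. So both inequalities are equalities. Suppose that $j$
is the first index with $k_j\ne i_j$. If $k_j<i_j$, then $S$ contains all the elements of
$S^{*}$ below $i_j$ and a further element below $i_j$, so $S$ precedes $S^{*}$. If
$k_j>i_j$, then $\mu$ is divisible by $\mu_1\cdots\mu_{j-1}w_a$ for some $a$ larger than
every index occurring in $\mu_j\cdots\mu_\rho$, so $\mu$ precedes $\mu^{*}$. Both are
impossible. Thus the only nonzero term is the one with $k_j=i_j$ for all $j$.
\end{proof}

Put
\begin{equation}\label{eq:g}
   g\ :=\ \min_{\tau>0}\ \sum_{x=0}^{q-1}\tau^{|x|-c}.
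\end{equation}
The minimum is attained because $0<c<|q-1|$, and $1<g\le q$. With $\tau$ the minimiser, a
\emph{random word} has independent digits, the digit $x$ having probability
$\tau^{|x|-c}/g$. The vanishing of the derivative in \eqref{eq:g} says that a random digit
has mean size $c$.

We use two standard inequalities. First, a function of $b$ independent variables that
changes by $O(1)$ when one variable is changed has variance $O(b)$; this follows from the
Efron--Stein inequality \cite[Chapter 3]{BLM}. Second, for a nonzero polynomial $\Theta$ of
total degree $\rho$ over $\FF_q$, the multiplicity of $\Theta$ at a uniformly random
$\FF_q$-point $\lambda^{0}$ has mean at most $\rho/q$ \cite[Section 2]{DKSS}. Here the
multiplicity is the least degree of a term of $\Theta(\lambda^{0}+\lambda)$. Put
\[
   \beta=\log_8(61/8)=0.9769\ldots
\]

\begin{proposition}\label{prop:defect}
For every power $b$ of $8$ there is a rule $H$, involving only positions $<b$, such that a
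random word $y$ of length $b$ satisfies $\EE\df_H(y)=O(b^{\beta})$.
\end{proposition}

\begin{proof}
For $b=1$ take $H=v_0^{c}$. Let $H$ be given for the length $b$, with mean defect $A$. We
construct a rule for the length $8b$ with mean defect at most $\frac{61}{8}A+O(\sqrt b)$.
Since $\sqrt8<61/8$, this proves the proposition.

Write a word of length $8b$ as $y=y_1\cdots y_8$, with blocks of length $b$. Choose
$z_k\mid y_k$ and $I_k$ with $\co{z_k,I_k}\ne0$ and $\#I_k=\df_H(y_k)$, and put
\[
   \rho=\min\Bigl(\#I_1,\ \Bigl\lfloor\frac{|y_8|-|z_8|}{c}\Bigr\rfloor\Bigr),
   \qquad \rho'=\lfloor\rho/2\rfloor .
\]
Both $\#I_1$ and $(|y_8|-|z_8|)/c=\#I_8+(|y_8|-cb)/c$ have mean $A$, and by Lemma
\ref{lem:basic}(iii) both have variance $O(b)$. Therefore
\begin{equation}\label{eq:rho}
   \EE\rho'\ \ge\ A/2-O(\sqrt b).
\end{equation}

Choose a subset $S^{0}\subseteq I_1$ of cardinality $\rho$ and a divisor $\mu^{0}$ of
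$w^{y_8}/w^{z_8}$ of degree $c\rho$. With $B=B'=4b$, define
\begin{align*}
   z&=z_1z_2z_3z_4, & I&=\bigcup_{k=1}^{4}\bigl((k-1)b+I_k\bigr)\setminus S^{0},\\
   w^{z'}&=w^{z_5z_6z_7z_8}\,\sigma^{3b}\mu^{0}, &
   I'&=\bigcup_{k=5}^{8}\bigl((k-5)b+I_k\bigr).
\end{align*}
Then $zz'\mid y$. Lemma \ref{lem:basic}(i) gives $\Phi(S^{0})\ne0$ and
$\Psi(\sigma^{3b}\mu^{0})\ne0$, so $(z,I;z',I';\rho)$ is a junction. The sum of $S^{*}$ is
at most $\rho b$, so at least half of its elements are $<2b$. Likewise
$\pos\mu^{*}\ge3bc\rho$ and all positions in $\mu^{*}$ are $<4b$, so at least half of them
are $\ge2b$. Consequently $\alpha_1,\dots,\alpha_{\rho'}$ belong to the set $\cF$ of all
monomials of degree $c$ with positions in $[4b,8b)$. Note that $\cF$ does not depend on $y$.

Now put $\tilde I=I\cup\{i_{\rho'+1},\dots,i_\rho\}$ and
$\tilde z'=z'/(\mu_{\rho'+1}\cdots\mu_\rho)$. By the compatibility of the two orders with
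unions and products, $(z,\tilde I;\tilde z',I';\rho')$ is a junction whose links are
$\alpha_1,\dots,\alpha_{\rho'}$. By Lemma \ref{lem:junction}, its polynomial $\Theta_y$ is
nonzero of degree $\rho'$.

Let $\lambda^{0}\in\FF_q^{\cF}$, let $H'=H+\sum\lambda^{0}_\alpha\alpha$, and let $\nu$ be
the multiplicity of $\Theta_y$ at $\lambda^{0}$. Expanding
$\prod(H'_i+\sigma^{i}\Lambda)$ shows that each coefficient of degree $\nu$ in
$\Theta_y(\lambda^{0}+\lambda)$ is a sum of numbers $\co{z'',I''}_{H'}$ with $z''\mid y$
and $\#I''=\#\tilde I+\#I'+\nu$. One of these is nonzero, so
\[
   \df_{H'}(y)\ \le\ \sum_{k=1}^{8}\df_H(y_k)-\rho'+\nu .
\]
Average over $y$ and $\lambda^{0}$. By \eqref{eq:rho} and $q\ge4$, the mean of the right
side is at most
\[
   8A-(1-1/q)\,\EE\rho'\ \le\ \tfrac{61}{8}A+O(\sqrt b).
\]
Some $\lambda^{0}$ therefore gives the required rule.
\end{proof}

\begin{corollary}\label{cor:count}
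For $b\ge8$ and $H$ as in Proposition \ref{prop:defect}, there are an integer
$\rho_0=O(b^{\beta})$ and a set $Z$ of at least $g^{b}\exp(-O(b^{\beta}\log b))$ words of
length $b$ such that each $z\in Z$ has $\co{z,I}\ne0$ for some $I$ with $\#I=\rho_0$.
\end{corollary}

\begin{proof}
By the inequalities of Markov and Chebyshev, there is $\rho_0=O(b^{\beta})$, $\rho_0\le b$,
such that with probability at least $1/2$ a random word satisfies $\df_H(y)\le\rho_0$ and
$|y|=cb+O(\sqrt b)$. Each such word has probability
$g^{-b}\tau^{|y|-cb}=g^{-b}\exp(O(\sqrt b))$, so there are at least
$g^{b}\exp(-O(\sqrt b))$ of them. For each, Lemma \ref{lem:basic}(ii) gives $z\mid y$ and
$I$ with $\co{z,I}\ne0$ and $\#I=\rho_0$. The words $y$ and $z$ differ in at most
$|y|-|z|=O(b^{\beta})$ digits, so one $z$ arises from at most $(qb)^{O(b^{\beta})}$
words $y$.
\end{proof}

\section{The polynomial and its coefficients}\label{sec:poly}

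\begin{proposition}\label{prop:complete}
For every integer $K\ge2$ there are an integer $D\asymp K^{46}$, $D\ge2$, and a rule
involving only positions $<D$ that has at least $g^{D}\exp(-O(D/K))$ complete words of
length $D$.
\end{proposition}

\begin{proof}
Let $b$ be the least power of $8$ with $b\ge K^{44}$. Since $44(1-\beta)>1$, we have
$b^{\beta}\log b=O(b/K)$. Take $H,\rho_0,Z$ from Corollary \ref{cor:count}, and put
\[
   \rho=K\rho_0+b,\qquad h=c\rho,\qquad B=(K+1)b+h,\qquad D_j=B+j(B+h).
\]
Then $\rho$ and $h$ are $O(b)$, and the set $Z^{K}$ of concatenations of $K$ words of $Z$
has at least $g^{Kb}\exp(-O(b))$ elements. We construct by induction rules $H^{(j)}$ such
that $H^{(j)}-H$ involves only positions in $[B,D_j)$, and $H^{(j)}$ has at least
$(q^{-\rho}\#Z^{K})^{j}$ complete words of length $D_j$. For $j=0$ take $H$ and the word
$(\eta c)^{B}$.

Let $y\in Z^{K}$, and let $x$ be a complete word of length $D_j$ for $H^{(j)}$. Put
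\[
   z=y\,(0)^{b}\,(\eta c)^{h},\qquad z'=x\,(\eta(c+1))^{h},
\]
of lengths $B$ and $B'=D_j+h\ge B$. We check that $(z,\emptyset;z',\emptyset;\rho)$ is a
junction for $H^{(j)}$, and locate its links.

The function $\Phi$ can be computed with $H$. The factors $H_i$ with $i<Kb$ involve only
positions $<(K+1)b$, the others involve only positions $\ge Kb$, and $z$ has zeros in
between. So for $S=S_1\cup(Kb+S_2)$, with $S_1=S\cap[0,Kb)$,
\[
   \Phi(S)=\co{y,S_1}\,\co{(0)^{b}(\eta c)^{h},S_2}.
\]
This vanishes unless $\#S_1=K\rho_0$ and $\#S_2=b$. The first factor is nonzero for some
$S_1$, by Lemma \ref{lem:basic}(i). The second equals $1$ for $S_2=[0,b)$, which is the
unique choice of least sum. Hence $\Phi\ne0$ and $S^{*}\subseteq[0,B-h)$.

For $\mu^{0}=\prod_{D_j\le i<B'}v_i$ we have $\Psi(\mu^{0})=\co{x,\emptyset}\ne0$. Suppose
$\Psi(\mu)\ne0$, and let $1\le i\le h$. The last $i$ factors contribute $ci$ variables in
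the last $i$ positions, where $w^{z'}$ has $(c+1)i$. So $\mu$ has at most $i$ variables
there. Since $\deg\mu=h$, it follows that $\pos\mu\le\pos\mu^{0}$, with equality only for
$\mu=\mu^{0}$. Thus $\mu^{*}=\mu^{0}$.

All links therefore lie in the set $\cF$ of monomials of degree $c$ with positions in
$[B',D_{j+1})$, and Lemma \ref{lem:junction} applies. Give arbitrary values in $\FF_q$ to
the variables of $\Theta$ other than $\lambda_{\alpha_1},\dots,\lambda_{\alpha_\rho}$. What
remains is a polynomial of degree $\rho$ in $\rho$ variables containing their product. Such
a polynomial is nonzero at some point of $\{0,1\}^{\rho}$, by the Combinatorial
Nullstellensatz \cite{Al}. So $zz'$ is complete for
$H^{(j)}+\sum\lambda^{0}_\alpha\alpha$ for a proportion at least $q^{-\rho}$ of the
$\lambda^{0}\in\FF_q^{\cF}$. By averaging, one $\lambda^{0}$ serves for a proportion at
least $q^{-\rho}$ of the pairs $(y,x)$. Distinct pairs give distinct words $zz'$, and the
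induction is complete.

Finally take $D=D_K=K^{2}b+O(Kb)$. The number of complete words is at least
$g^{K^{2}b}\exp(-O(Kb))$, as required.
\end{proof}

The word $\omega$ of the next lemma is the wall.

\begin{lemma}\label{lem:wall}
Let $H$ be a rule involving only positions $<D$, where $D\ge2$, and put
\[
   H^{+}=H+\sum_{a=0}^{c-1}v_0^{a}\,v_D^{c-a}.
\]
There is a word $\omega$ of length $J=O(D\log D)$, with lowest digit $\eta c$ and all
digits in $\{\eta c,\eta(c+1)\}$, such that $(0)^{D}\omega$ is complete for $H^{+}$. In
particular $|\omega|=c(D+J)$.
\end{lemma}

\begin{proof}
Set all variables other than the $v_j$ equal to $0$, and compute modulo all $v_j^{c+2}$.
For a homogeneous $f$ in $v_0,\dots,v_{D-1}$ and $0\le y\le c+1$, let $\Gamma_yf$ be
obtained by taking the coefficient of $v_0^{y}$ in $H^{+}f$ and applying $\sigma^{-1}$. It
is again a polynomial in $v_0,\dots,v_{D-1}$, homogeneous of degree $\deg f+c-y$. The word
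$(\eta y_0,\dots,\eta y_j)$ is complete if $\Gamma_{y_j}\cdots\Gamma_{y_0}1$ is a nonzero
constant.

Write $f=\sum f_iv_0^{i}$. For $y\in\{c,c+1\}$ we claim that
\begin{equation}\label{eq:alive}
   \Gamma_yf\ne0\quad\text{if one of }f_{y-c},\dots,f_y\text{ is nonzero}.
\end{equation}
Indeed, for $0\le a<c$ the coefficient of $v_0^{y}v_D^{c-a}$ in $H^{+}f$ is $f_{y-a}$. If
all these vanish, the coefficient of $v_0^{y}$ is $f_{y-c}$.

The polynomial $\Gamma_0^{D}1$ contains $(v_0\cdots v_{D-1})^{c}$ with coefficient $1$,
because $v_D^{c}$ is the unique monomial of $H^{+}$ with largest $\pos$. Apply $\Gamma_c$
once. From then on apply $\Gamma_{c+1}$ if the current polynomial involves $v_0$, and
$\Gamma_c$ if it does not, stopping when the degree is $0$. By \eqref{eq:alive} the
polynomial never vanishes. Its degree starts at $cD$ and drops by $1$ at each use of
$\Gamma_{c+1}$.

Suppose that the current degree is $d>0$ and that the process lasts $D$ more steps. Tracing
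back a monomial of the last polynomial, we get a monomial in each of these $D+1$
polynomials, each arising from the one before. If $v_j$ occurs in the first of them, then
$v_0$ occurs $j$ steps later, and $\Gamma_{c+1}$ is used at that point. The first monomial
involves at least $d/(c+1)$ different variables. So every $D$ steps multiply the degree by
at most $c/(c+1)$, and the process stops after $O(D\log D)$ steps. The indices used after
$\Gamma_0^{D}$, multiplied by $\eta$, form $\omega$.
\end{proof}

Fix $K\ge2$, take $D$ and the rule $H$ from Proposition \ref{prop:complete}, and take
$H^{+},\omega,J$ from Lemma \ref{lem:wall}. Define
\[
   Q(u)=\sum_dQ_d\,u^{d}\in\FF_q[u]
\]
by substituting $w_a=u^{a}$ in $H^{+}$. Every exponent of $Q$ is a sum of $c$ place values
of position $\le D$, so $\deg Q\le\eta c\,q^{D}$. Fix $n\ge D+J$. Call an integer $x$
\emph{walled} if $\lfloor x/q^{n-J}\rfloor=\omega$, that is, if $x$ is a word of length $n$
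whose top $J$ digits form $\omega$. Let $\gamma(x)$ be the coefficient of $u^{x}$ in
$\prod_{i<n}Q(u^{q^{i}})$.

\begin{lemma}\label{lem:coeff}
At least $g^{n}\exp(-O(n/K+D\log D))$ walled integers $x$ have $\gamma(x)\ne0$.
\end{lemma}

\begin{proof}
The complete words of length $D$ for $H$ remain complete for $H^{+}$. Write $n-D-J=jD+i$
with $0\le i<D$, and consider the words $x=(\eta c)^{i}x_1\cdots x_j(0)^{D}\omega$, where
the $x_k$ are complete of length $D$. They are walled and complete, and they are as
numerous as stated. The number $\gamma(x)$ is the sum of the coefficients in
$\prod_{i<n}H^{+}_i$ of the monomials that specialise to $u^{x}$. These monomials have
degree $cn=|x|$, so by uniqueness of the shortest expression only $w^{x}$ occurs. Hence
$\gamma(x)=\co{x,\emptyset}_{H^{+}}\ne0$.
\end{proof}

\section{The directed graph of $\M$}\label{sec:graph}

Put $M=q^{n}-1$, let $\kappa\in\FF_q^{\times}$, and set
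\begin{equation}\label{eq:P}
   P\ =\ \kappa\,G_0^{-1}\,\theta^{\,q-1-\ell}\,Q(\theta^{M}).
\end{equation}
Then $P\ne0$ and $\deg P\le q^{n+D+1}$. Let $\M$ be the matrix of Theorem \ref{thm:trace}
for $F=PG$ and $k=q^{n+D+1}$. Number its rows and columns from $0$ to $k-1$, and draw an
edge $x\to y$ for each nonzero entry. By \eqref{eq:G} and \eqref{eq:P} the edges are
\begin{equation}\label{eq:edges}
   x\ \longrightarrow\ qx-Md+\delta\qquad(0\le\delta\le\ell),
   \qquad\text{of weight }\ \kappa\,Q_d\,G_\delta/G_0\ne0 .
\end{equation}
An edge determines $(d,\delta)$, since $\ell<M$. Following \cite{N}, we call it \emph{flat}
if $\delta=0$. Flat edges have weights in $\FF_q$.

\begin{lemma}\label{lem:supply}
If $d_1,d_2,\dots$ are exponents of $Q$ and $\xi=\sum_{i\ge1}d_iq^{-i}$, then
$\bigl|\lfloor q^{J}\xi\rfloor\bigr|\le|\omega|$.
\end{lemma}

\begin{proof}
The terms with $i>D+J$ contribute at most $\eta c/(q-1)<1$ to $q^{J}\xi$. The other terms
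split into $c(D+J)=|\omega|$ summands, each of which is either a place value or less than
$1$. If $j$ of them are less than $1$, then $\lfloor q^{J}\xi\rfloor$ is a sum of
$|\omega|-j$ place values and of at most $j$ ones.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $x$ be walled, and let $\Delta$ be a word of length $n$ with digits $\le\ell$. Suppose
that an infinite walk starts at a vertex $y\equiv x+\Delta\pmod M$. Then $y=x+\Delta$, and
$y$ is walled.
\end{lemma}

\begin{proof}
Let $(d_i,\delta_i)$, $i\ge1$, be the labels of the walk. Its vertices are bounded, so
\eqref{eq:edges} gives $y+\varepsilon=M\xi$, where $\xi=\sum d_iq^{-i}$ and
$\varepsilon=\sum\delta_iq^{-i}$. Write $y=x+\Delta+Mh$, and put
$\zeta=\xi-h=(x+\Delta+\varepsilon)/M$. Then $0\le\zeta<3$ and
\[
   q^{n}\zeta=x+\Delta+\varepsilon+\zeta .
\]
Put $U=q^{n-J}\ge q^{2}$, and write $x=\omega U+x'$ and $\Delta=\Delta''U+\Delta'$ with
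$0\le x',\Delta'<U$. Since $\ell\le q-3$, we have
$\Delta'+\varepsilon\le U\ell/(q-1)\le U-3$. Therefore
\[
   \lfloor q^{J}\zeta\rfloor=\omega':=\omega+\Delta''+\iota,\qquad
   \iota=\bigl\lfloor(x'+\Delta'+\varepsilon+\zeta)/U\bigr\rfloor\in\{0,1\}.
\]
The digits of $\omega$ are at most $\eta(c+1)$ and the lowest is $\eta c$, so by
\eqref{eq:room} the addition defining $\omega'$ has no carry. Thus $\omega'<q^{J}$. As the
digits of $\omega$ are multiples of $\eta$, we also have $|\omega'|>|\omega|$ unless
$\Delta''=\iota=0$.

Now $\lfloor q^{J}\xi\rfloor=q^{J}h+\omega'$ is nonnegative, so $h\ge0$, and its size is
the size of $h$ plus that of $\omega'$. Lemma \ref{lem:supply} forces
$h=\Delta''=\iota=0$. Hence $y=x+\Delta=\omega U+x'+\Delta'$ with $x'+\Delta'<U$.
\end{proof}

\begin{lemma}\label{lem:flat}
A closed walk through a walled vertex has only flat edges.
\end{lemma}

\begin{proof}
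Repeat the walk periodically, starting from the walled vertex $x_0$, and let $x_j$ be the
vertex reached after $jn$ steps. By \eqref{eq:edges},
$x_{j+1}\equiv x_j+\Delta_j\pmod M$, where the digits of $\Delta_j$ are the labels $\delta$
of the $n$ edges in between. By Lemma \ref{lem:rigid} and induction, every $x_j$ is walled
and $x_{j+1}=x_j+\Delta_j$. A periodic nondecreasing sequence is constant, so all
$\Delta_j$ vanish.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $n\equiv1\pmod{q-1}$, and let $x$ be walled with $\kappa\gamma(x)=1$. Let $\cC$ be the
strongly connected component of $x$. Then the principal submatrix $\M_\cC$ has the
eigenvalue $1$, and $\cC$ contains at most $n$ walled vertices.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flat} all edges within $\cC$ are flat. The flat closed walks of length
$n$ at $x$ correspond to the expressions $x=\sum_{i=1}^{n}d_iq^{n-i}$ with $Q_{d_i}\ne0$.
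Indeed, if the $d_i$ are extended periodically, the $j$-th vertex is
$M\sum_{i\ge1}d_{j+i}q^{-i}$, which lies between $0$ and $M\deg Q/(q-1)<k$. Hence
\[
   (\M_\cC^{\,n})_{x,x}=\kappa^{n}\gamma(x)=1 .
\]
Let $e_x$ be the coordinate row vector of $x$. The vector $e_x\M_\cC^{\,j}$ is supported on
vertices congruent to $q^{j}x$ modulo $M$. Let $n'$ be the least positive integer with
$q^{n'}x\equiv x\pmod M$; it divides $n$. By Lemma \ref{lem:rigid} with $\Delta=0$, the
only vertex of $\cC$ congruent to $x$ is $x$ itself. So $e_x\M_\cC^{\,n'}=\gamma'e_x$ with
$\gamma'\in\FF_q$ and $(\gamma')^{n/n'}=1$. Since $n$ is prime to $q-1$, we get
$\gamma'=1$. Then $\sum_{j<n'}e_x\M_\cC^{\,j}$ is a fixed vector, and its coordinate at $x$
is $1$.

The vertices of $\cC$ lie in at most $n$ residue classes modulo $M$. Walled vertices lie
strictly between $0$ and $M$, so each class contains at most one.
\end{proof}

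\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:general}
Let $G,\eta,c$ satisfy \eqref{eq:G} and \eqref{eq:room}, and let $g$ be given by
\eqref{eq:g}. For every large $m$ there is a nonzero $P\in\FF_q[\theta]$ of degree at most
$m$ with
\[
   \ord_{T=1}L(PG,T)\ \ge\ m^{\log_qg}\,
   \exp\Bigl(-O\bigl((\log m)^{46/47}\log\log m\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Take $K=\lfloor(\log m)^{1/47}\rfloor$, so that $D+J=O(K^{46}\log K)$. Let $n$ be the
largest integer with $n\equiv1\pmod{q-1}$ and $q^{n+D+1}\le m$. Then $n=\log_qm-O(D)$, and
$n\ge D+J$ for large $m$. By Lemma \ref{lem:coeff}, at least
\[
   N=m^{\log_qg}\exp\bigl(-O(K^{46}\log K)\bigr)
\]
walled integers have $\gamma(x)\ne0$. Choose $\kappa$ so that $\kappa\gamma(x)=1$ for at
least $N/(q-1)$ of them, and define $P$ by \eqref{eq:P}.

A suitable ordering of the strongly connected components makes $\M$ block triangular. By
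Theorem \ref{thm:trace},
\[
   L(PG,T)=\prod_{\cC}\det(I-\M_\cC T).
\]
By Lemma \ref{lem:eigen}, at least $N/((q-1)n)$ of these factors vanish at $T=1$.
\end{proof}

To prove Theorem \ref{thm:main}, take $G=t-\theta$, so that $\ell=1$. For $q\ge5$ choose
\begin{equation}\label{eq:choice}
   (\eta,c)=\Bigl(1,\frac{q-1}{2}\Bigr)\quad(q\text{ odd}),\qquad\qquad
   (\eta,c)=\Bigl(2,\frac q4\Bigr)\quad(q\text{ even}).
\end{equation}
Condition \eqref{eq:room} becomes $q\ge2\ell+3$ in the first case and $q\ge2\ell+6$ in the
second, so it holds. In both cases $\sum_{x<q}(|x|-c)=0$. The inequality of the arithmetic
and geometric means then gives $g=q$. Since $46/47<0.98$, part (i) follows.

For $q=4$ choose $\eta=c=1$. Using $\tau^{2}\ge\frac43\tau-\frac49$, we find
\[
   g=\min_{\tau>0}\bigl(\tau^{-1}+1+\tau+\tau^{2}\bigr)
   \ \ge\ \tfrac59+2\sqrt{7/3}\ >\ 3.6105\ >\ 4^{0.926},
\]
which gives part (ii). \qed

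\section{Proof of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:exponent}]
Combine Theorem \ref{thm:main}(i) with \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:question}]
Theorem \ref{thm:main} holds for all large $m$, in particular for $m=(q-2)q^{n}$. It gives
$R_q(m)\ge q^{n-o(n)}$ if $q\ge5$, and $R_4(m)\ge(3.6)^{n}$.
\end{proof}

\begin{remark}
Problem 3.4 of \cite{GL25} asks, among other things, for the least $i$ such that the
variety $X(m,i)$ of polynomials of degree $\le m$ and rank $\ge i$ is empty. This variety
has a rational point for $i\le R_q(m)$, and it is empty once $i$ exceeds the size of the
matrix. For $q\ge5$ the least such $i$ is therefore $m^{1-o(1)}$.
\end{remark}

\section{Tensor powers}\label{sec:tensor}

For $e\ge1$ let $R_{q,e}(m)$ be the largest value of $r(\Cm^{\otimes e}_P)$ with
$\deg P\le m$. Theorem \ref{thm:trace} gives $R_{q,e}(m)\le\lceil(m+e)/(q-1)\rceil$. In
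\cite[Section 11]{N}, ranks of order $m^{\log_q(q-\ell)}$ are obtained for $e=\ell q^{j}$
with $1\le\ell\le q-2$, and \cite[Section 13, (2)]{N} asks whether the ranks are bounded
for the other values of $e$. Put
\[
   \ell(e)\ :=\ \min_{0\le i<s}\ \bigl(\text{sum of the base-$q$ digits of }p^{i}e\bigr)
   \ \le\ e .
\]

\begin{theorem}\label{thm:tensor}
Suppose that $\ell=\ell(e)\le q-3$.
\begin{enumerate}
\item[(i)] If $q$ is odd and $q\ge2\ell+3$, or if $q$ is even and $q\ge2\ell+6$, then
$R_{q,e}(m)\ge m\exp(-(\log m)^{0.98})$ for all large $m$. In particular
$R_{q,e}(m)=m^{1-o(1)}$.
\item[(ii)] In all cases $R_{q,e}(m)\ge m^{\log_qg-o(1)}$, where
\[
   g=\min_{\tau>0}\frac{1+\tau+\dots+\tau^{q-1}}{\tau^{c}},\qquad
   c=\min\Bigl(q-2-\ell,\ \Bigl\lfloor\frac{q-1}{2}\Bigr\rfloor\Bigr),
\]
and this number satisfies $g>q-\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Raising the coefficients to the $p$-th power carries $L(\Cm^{\otimes e}_P,t,T)$ to
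$L(\Cm^{\otimes pe}_{P^{p}},t,T)$. The substitution $t\mapsto t^{q}$ carries it to
$L(\Cm^{\otimes qe}_P,t,T)$ \cite[Corollary 2.4.5]{GL16}. Both operations preserve the
order at $T=1$. So for $0\le i<s$ the twist of $\Cm^{\otimes p^{i}e}$ by $P$ has the same
rank as the twist of $\Cm^{\otimes e}$ by $P^{p^{s-i}}$. At the cost of a factor $q$ in the
degree, which the error term of Proposition \ref{prop:general} absorbs, we may assume that
$e=\sum e_jq^{j}$ itself has digit sum $\ell$.

The map $\vartheta\mapsto\vartheta^{q}$ permutes the roots of each $\pp$. Hence
$(t-\theta)^{e}=\prod_j(t^{q^{j}}-\theta^{q^{j}})^{e_j}$ has the same norms $N_\pp$ as
\[
   G=\prod_j\bigl(t^{q^{j}}-\theta\bigr)^{e_j},
\]
and $L(\Cm^{\otimes e}_P,t,T)=L(PG,T)$. (This reduction to the digits of $e$ is
anticipated in \cite[Remark 2.2.7]{GL16}.) The polynomial $G$ has the form \eqref{eq:G}, so
Proposition \ref{prop:general} applies. The choice \eqref{eq:choice} gives (i). The choice
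$\eta=1$, with $c$ as stated, gives the bound in (ii).

It remains to show that $g>q-\ell$. If $2c=q-1$, then $g=q$. Otherwise $2c<q-1$, and
$\sum_{x=0}^{2c}\tau^{x-c}\ge2c+1$ gives $g>2c+1$. If $c=(q-2)/2$, then
$2c+1=q-1\ge q-\ell$. If $c=q-2-\ell$, then $2c+1\ge c+2=q-\ell$.
\end{proof}

Table \ref{tab:values} compares the exponents in the first cases. Theorem \ref{thm:tensor}
also covers many values of $e$ not treated in \cite{N}, such as $e=q+1$ for $q\ge5$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|cccccc}
$(q,e)$ & $(4,1)$ & $(5,1)$ & $(5,2)$ & $(7,1)$ & $(7,2)$ & $(7,3)$\\ \hline
\cite{N} & $0.79$ & $0.86$ & $0.68$ & $0.92$ & $0.82$ & $0.71$\\
Theorem \ref{thm:tensor} & $0.92$ & $1$ & $0.83$ & $1$ & $1$ & $0.93$
\end{tabular}
\medskip
\caption{Lower bounds for the growth exponent of $R_{q,e}(m)$, rounded down. The value $1$
is optimal.}
\label{tab:values}
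\end{table}

\section{Questions}\label{sec:questions}

The following remain open.
\begin{enumerate}
\item[(1)] Is $R_q(m)=o(m)$? For $q\ge5$ we have determined the exponent of $R_q(m)$, but
not its exact order. The constant $0.98$ has not been optimised.
\item[(2)] What is the growth exponent of $R_q(m)$ for $q=3$ and for $q=4$? Condition
\eqref{eq:room}, which makes room for the wall, has no solution for $q=3$, and for $q=4$ it
forces $\eta=c=1$.
\item[(3)] Is $R_{q,e}(m)$ unbounded when $q\ge3$ and $\ell(e)\ge q-1$? This includes the
case $q=3$, $e=2$ singled out in \cite{N}.
\end{enumerate}

\end{document}
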